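\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\Large\bf Irreducibility of SPDEs driven by pure jump noise:\\
a short proof by occupation measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
{\bf Abstract:}
Wang, Yang, Zhai and Zhang showed that a well-posed SPDE with multiplicative pure jump noise is irreducible if its solutions can linger near every point and finite chains of jumps lead from every point into every ball. Their proof builds an event on which the prescribed jumps take place one after another.

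\vskip 0.2cm
We give a short, self-contained proof of their theorem under the same assumptions. It rests on one observation: if the process spends positive expected time in an open set during a time interval, then during the same interval it spends positive expected time in any open set into which it can jump from there. No auxiliary equation is needed, and the Markov property is used once, at a deterministic time. The proof also applies unchanged to limit solutions of stochastic evolution inclusions.

\vspace{3mm}
{\bf Keywords:} Irreducibility; pure jump noise; stochastic partial differential equations; occupation measure; compensation formula.

\vspace{3mm}
{\bf AMS Subject Classification (2020):} 60H15; 60G51; 60J76; 37A25.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction and motivation}

Consider a Markov family $\{X^x,x\in H\}$ on a separable Hilbert space $H$, where $X^x$ starts from $x$. One calls the family \emph{irreducible} if
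\[
\PP(X^x(T)\in G)>0\quad\text{for all } x\in H,\ T>0\text{ and all non-empty open } G\subset H.
\]
Together with a regularity property of the semigroup, irreducibility gives uniqueness of the invariant measure; see \cite{DZ,KSS}. Our subject is the irreducibility criterion of Wang, Yang, Zhai and Zhang \cite{WYZZ} for stochastic partial differential equations (SPDEs) with pure jump noise.

\medskip
\textbf{The existing results}

The early results for SPDEs, such as those of Priola and Zabczyk \cite{PZ} and of Wang, Xiong and Xu \cite{WXX}, treat additive noise of stable type by way of a control problem. In finite dimensions, Simon \cite{Simon} and Kulik \cite{Kulik} described the support on path space of equations with jumps.

The criterion in \cite[Theorem 2.1]{WYZZ} needs no control problem for the drift, and it allows multiplicative noise of finite or infinite activity. Apart from well-posedness it has two hypotheses. Solutions that start near a point should be able to remain near it for a short time, and every ball should be reachable from every point by finitely many jumps. The criterion was applied to complex Ginzburg--Landau equations in \cite{YWZ}. Degenerate noise, which it does not cover, is studied in \cite{WYZZ2} and in the recent paper \cite{BGNW} on kinetic Langevin processes. The latter also works by decomposing the noise and constructing suitable events. We know of no earlier simplification of the proof in \cite{WYZZ}.

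\medskip
\textbf{Our contributions}

\textbf{(I)} We give a new proof of the two main theorems of \cite{WYZZ}, stated below as Theorems \ref{thm:main} and \ref{thm:add}. It needs one short lemma, Lemma \ref{lem:key}, and two textbook identities, which we also prove.

\textbf{(II)} The proof uses the equation only to identify the jumps of the solution. It therefore covers processes that are not known to solve an equation, for which the argument had to be adapted in \cite[Section 5]{WYZZ}. It also shows that the lingering hypothesis can be weakened to a condition that is necessary.

\medskip
\textbf{Comparison with the existing works}

The proof in \cite{WYZZ} passes through seven auxiliary propositions (Propositions 2.1--2.3 and 3.1--3.4 there). It solves a second equation with the large jumps removed, shows that this solution is independent of the removed jumps, and transfers the lingering hypothesis to it. It then chooses three nested balls about each point of the chain of jumps, and runs an induction with the strong Markov property at the jump times. None of these steps occurs here. We keep two ideas from \cite{WYZZ}: the chain starts at a point of a support, and the process waits near the target until time $T$.

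Our other ingredients have precedents too. Showing that a set is hit by computing the expected number of jumps into it is a classical use of the L\'evy system formula; see, for example, Bass and Levin \cite{BL}. Irreducibility of L\'evy-type processes on $\RR^d$ is derived from lower bounds on the jump kernel in \cite{SVW}. Fournier \cite[Section 4]{F} proved that non-Dirac solutions of the homogeneous Boltzmann equation have full support by showing that the support is stable under collisions. The same kind of propagation along jumps underlies strong maximum principles for nonlocal operators \cite{C}. What we add is to run this propagation on the occupation measure of a short time interval, where it requires no generator and no regularity of the drift.

\medskip
\textbf{The main idea.} Rather than follow the law of $X^x$ from one time to the next, fix a short interval $I=(T-\delta,T)$ and let $\mu(U)$ be the expected time that $X^x$ spends in $U$ during $I$. Suppose that the jumps with marks in a set $\Gamma$, which arrive at rate $\nu(\Gamma)>0$, carry $U$ into an open set $W$. The expected number of such jumps from $U$ during $I$ is $\nu(\Gamma)\mu(U)$. After each of them the path stays in $W$ for a while, because it is right-continuous. Hence
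\[
\mu(U)>0\quad\Longrightarrow\quad\mu(W)>0 .
\]
The same measure stands on both sides, so this implication can be iterated along a chain of jumps without choosing any intermediate times. Thus $\mu$ charges every ball, and the lingering hypothesis takes us from some time in $I$ to the time $T$.

Section 2 contains the setting, the two identities and the statements. The theorems are proved in Section 3. Section 4, which is not needed for those proofs, records further consequences of the argument.

\section{Preliminaries and statements of the main results}

We work in the setting of \cite{WYZZ} and number the assumptions as they are numbered there. Let $V\subset H\simeq H^*\subset V^*$ be a Gelfand triple, with $H$ a separable Hilbert space and $V$ a reflexive Banach space. In any metric space, $B(a,r)$ is the open ball with centre $a$ and radius $r$.

Let $Z$ be a metric space with a Borel measure $\nu$, and fix Borel sets $Z_m\uparrow Z$ with $\nu(Z_m)<\infty$. On a probability space with a filtration $\FF=\{\cF_t\}_{t\ge0}$ satisfying the usual conditions, let $N$ be an $\FF$-Poisson random measure on $Z\times(0,\infty)$ with intensity $\nu(dz)dt$. Thus $N$ is adapted, and its restriction to times after $t$ is independent of $\cF_t$. Put $\tilde N(dz,dt)=N(dz,dt)-\nu(dz)dt$. Given Borel maps $\cA:V\to V^*$ and $\sigma:H\times Z\to H$, the equation is
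\begin{equation}\label{eq:spde}
\begin{aligned}
X(t)=x+\int_0^t\cA(X(s))\,ds&+\int_0^t\!\int_{Z_1^c}\sigma(X(s-),z)\,\tilde N(dz,ds)\\
&+\int_0^t\!\int_{Z_1}\sigma(X(s-),z)\,N(dz,ds).
\end{aligned}
\end{equation}

\begin{defi}
A \emph{solution} is an $\FF$-adapted c\`adl\`ag process $X$ in $H$ which lies in $V$ for $dt\otimes\PP$-almost all $(t,\omega)$ and has the following property. Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:int}
\begin{aligned}
\int_0^t\|\cA(X(s))\|_{V^*}\,ds&+\int_0^t\!\int_{Z_1^c}\|\sigma(X(s),z)\|_H^2\,\nu(dz)ds\\
&+\int_0^t\!\int_{Z_1}\|\sigma(X(s-),z)\|_H\,N(dz,ds)<\infty
\end{aligned}
\end{equation}
and \eqref{eq:spde} holds in $V^*$.
\end{defi}

For a c\`adl\`ag process $X$ in $H$ and an interval $I=(a,b)$ with $0\le a<b<\infty$, the \emph{occupation measure of $X$ on $I$} is the Borel measure on $H$ given by
\begin{equation}\label{eq:mu}
\mu(U)=\EE\int_I1_U(X(s))\,ds=\int_I\PP(X(s)\in U)\,ds .
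\end{equation}

The next two facts are standard; see \cite[Section II.3]{IW}. The first says that a solution jumps as the equation prescribes. The second is a special case of the compensation formula. We prove them to keep the paper self-contained.

\begin{prop}\label{prop:basic}
{\rm(i)} If $X$ is a solution of \eqref{eq:spde}, then almost surely
\begin{equation}\label{eq:jump}
X(s)=X(s-)+\sigma(X(s-),z)\quad\text{for every atom $(z,s)$ of $N$.}
\end{equation}
{\rm(ii)} If $X$ is an $\FF$-adapted c\`adl\`ag process in $H$ with occupation measure $\mu$ on $I$, then for all Borel sets $U\subset H$ and $\Gamma\subset Z$ with $\nu(\Gamma)<\infty$,
\begin{equation}\label{eq:comp}
\EE\int_I1_U(X(s-))\,N(\Gamma,ds)=\nu(\Gamma)\,\mu(U).
\end{equation}
\end{prop}

\begin{proof}
(i) Let $M_k(t)=\int_0^t\int_{Z_k^c}\sigma(X(s-),z)\tilde N(dz,ds)$. By \eqref{eq:spde},
\[
X(t)-M_k(t)-\int_0^t\!\int_{Z_k}\sigma(X(s-),z)\,N(dz,ds)
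\]
equals $x$ plus integrals with respect to $ds$, so it is continuous in $V^*$. Almost surely the atoms of $N$ occur at distinct times. At an atom $(z,s)$ we therefore have $\Delta X(s)=\sigma(X(s-),z)+\Delta M_k(s)$ as soon as $z\in Z_k$, where $\Delta$ denotes the jump. By \eqref{eq:int}, $\int_0^t\int_{Z_k^c}\|\sigma(X(s),z)\|_H^2\nu(dz)ds\to0$ almost surely for each $t$. Hence $M_k\to0$ locally uniformly in probability, and almost surely along a subsequence. This gives \eqref{eq:jump}.

(ii) Both sides are finite measures in $U$, so it suffices to test them against a bounded continuous $f:H\to\RR$. Put $t_j=a+j(b-a)/k$ and $\varphi_k(s)=f(X(t_j))$ for $s\in(t_j,t_{j+1}]$. Since $X(t_j)$ is independent of the restriction of $N$ to times after $t_j$,
\[
\EE\int_I\varphi_k(s)\,N(\Gamma,ds)=\nu(\Gamma)\,\EE\int_I\varphi_k(s)\,ds .
\]
As $k\to\infty$, $\varphi_k(s)\to f(X(s-))$ boundedly for every $s\in I$. Dominated convergence finishes the proof, because on each path $X(s-)=X(s)$ for all but countably many $s$.
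\end{proof}

Here are the three hypotheses of the criterion.

\begin{ass}\label{ass1}
Equation \eqref{eq:spde} has exactly one global solution $X^x$ for each $x\in H$, and the family $\{X^x,x\in H\}$ is strong Markov.
\end{ass}

Write $\tau^\eta_{w,h}=\inf\{t\ge0:X^w(t)\notin B(h,\eta)\}$.

\begin{ass}\label{ass2}
To each $h\in H$ corresponds an $\eta_h>0$ with this property: whenever $0<\eta\le\eta_h$, one can find $\epsilon\in(0,\eta/2]$ and $t>0$ with
\[
\inf_{w\in B(h,\epsilon)}\PP(\tau^\eta_{w,h}\ge t)>0 .
\]
\end{ass}

\begin{ass}\label{ass3}
Given distinct points $h,y\in H$ and $\bar\eta>0$, one can find $n,m\in\NN$ and $l_1,\dots,l_n\in Z_m$ with the following property. Put $q_0=h$ and $q_i=q_{i-1}+\sigma(q_{i-1},l_i)$. Then for each $\eta\in(0,\bar\eta/2)$ there are radii $\epsilon_1,\dots,\epsilon_n>0$ and $0<\eta_0\le\dots\le\eta_n\le\eta$, and an integer $m_0\ge m$, such that
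\begin{itemize}
\item[(a)] $u+\sigma(u,z)\in B(q_i,\eta_i)$ for $u\in B(q_{i-1},\eta_{i-1})$, $z\in B(l_i,\epsilon_i)$ and $1\le i\le n$;
\item[(b)] $\nu(B(l_i,\epsilon_i))>0$ and $B(l_i,\epsilon_i)\subset Z_{m_0}$ for $1\le i\le n$;
\item[(c)] $B(q_n,\eta_n)\subset B(y,\bar\eta/2)$.
\end{itemize}
\end{ass}

\begin{thm}[{\cite[Theorem 2.1]{WYZZ}}]\label{thm:main}
Assumptions \ref{ass1}, \ref{ass2} and \ref{ass3} imply that $\{X^x,x\in H\}$ is irreducible.
\end{thm}

Additive noise is the case where $\sigma(u,z)=z$, $Z=H\setminus\{0\}$, $Z_m=\{\|z\|_H>1/m\}$ and $\int_Z(\|z\|_H^2\wedge1)\nu(dz)<\infty$. The equation then reads $dX(t)=\cA(X(t))dt+dL(t)$, with the L\'evy process
\begin{equation}\label{eq:L}
L(t)=\int_0^t\!\int_{Z_1^c}z\,\tilde N(dz,ds)+\int_0^t\!\int_{Z_1}z\,N(dz,ds),
\end{equation}
and the condition on the jumps takes the following form.

\begin{ass}\label{ass4}
Every open ball of $H$ contains a sum $\Gamma_1+\dots+\Gamma_n$ of finitely many open balls $\Gamma_i$ with $0\notin\overline{\Gamma_i}$ and $\nu(\Gamma_i)>0$.
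\end{ass}

\begin{thm}[{\cite[Theorem 2.2]{WYZZ}}]\label{thm:add}
For additive noise, Assumptions \ref{ass1}, \ref{ass2} and \ref{ass4} imply that $\{X^x,x\in H\}$ is irreducible.
\end{thm}

\section{Proofs of the main results}

For open sets $U,W\subset H$, write $U\to W$ if there is a Borel set $\Gamma\subset Z$ such that
\[
0<\nu(\Gamma)<\infty\qquad\text{and}\qquad u+\sigma(u,z)\in W\quad\text{for all }u\in U,\ z\in\Gamma .
\]

\begin{lem}\label{lem:key}
Let $X$ be an $\FF$-adapted c\`adl\`ag process in $H$ satisfying \eqref{eq:jump}, and let $\mu$ be its occupation measure on $I=(a,b)$. If $U\to W$ and $\mu(U)>0$, then $\mu(W)>0$.
\end{lem}

\begin{proof}
By \eqref{eq:comp}, the expected number of atoms $(z,s)\in\Gamma\times I$ of $N$ with $X(s-)\in U$ is $\nu(\Gamma)\mu(U)>0$. So with positive probability such an atom exists, and then $X(s)\in W$ by \eqref{eq:jump}. Since $W$ and $I$ are open and the path is right-continuous, it spends a positive amount of time in $W$ during $I$. Hence $\mu(W)>0$.
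\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $x,y\in H$ and $T,\kappa>0$. We must show that $\PP(X^x(T)\in B(y,\kappa))>0$. Assumption \ref{ass2} at the point $y$, with $\eta=\kappa\wedge\eta_y$, provides $\epsilon,t>0$. With $\delta=t\wedge T$, it gives
\begin{equation}\label{eq:stay}
\PP(X^w(r)\in B(y,\kappa))>0\quad\text{for all }w\in B(y,\epsilon),\ 0<r<\delta .
\end{equation}
Let $\mu$ be the occupation measure of $X^x$ on $I=(T-\delta,T)$.

\textbf{Step 1.} We show that $\mu(B(y,\epsilon))>0$. There is a point $h\in H$ such that every ball about $h$ has positive $\mu$-measure. Otherwise countably many $\mu$-null balls would cover the separable space $H$, whereas $\mu(H)=\delta>0$. If $h=y$ we are done. If not, apply Assumption \ref{ass3} with $\bar\eta=2\epsilon$ and $\eta=\epsilon/2$. Its conditions (a)--(c) give
\[
B(h,\eta_0)\to B(q_1,\eta_1)\to\dots\to B(q_n,\eta_n)\subset B(y,\epsilon).
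\]
The first ball has positive $\mu$-measure. By Lemma \ref{lem:key}, so do all the others.

\textbf{Step 2.} By Step 1 and \eqref{eq:mu}, there is a deterministic time $s\in I$ with $\PP(X^x(s)\in B(y,\epsilon))>0$. Since $0<T-s<\delta$, the Markov property at time $s$ and \eqref{eq:stay} yield
\[
\PP(X^x(T)\in B(y,\kappa))\ge\int_{B(y,\epsilon)}\PP\big(X^w(T-s)\in B(y,\kappa)\big)\,\PP(X^x(s)\in dw)>0.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:add}]
Only the chain in Step 1 changes. Assumption \ref{ass4} gives balls with $\Gamma_1+\dots+\Gamma_n\subset B(y-h,\epsilon/2)$ and $\nu(\Gamma_i)>0$. Also $\nu(\Gamma_i)<\infty$, because $0\notin\overline{\Gamma_i}$. The sets $U_0=B(h,\epsilon/2)$ and $U_i=U_{i-1}+\Gamma_i$ are open, and $U_0\to U_1\to\dots\to U_n\subset B(y,\epsilon)$.
\end{proof}

\section{Applications: irreducibility and ergodicity}

In this section $\{X^x,x\in H\}$ is any time-homogeneous Markov family of $\FF$-adapted c\`adl\`ag processes in $H$ with $X^x(0)=x$. It need not solve \eqref{eq:spde}.

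\subsection{A necessary and sufficient condition}

The proofs above use Assumptions \ref{ass2}--\ref{ass4} only through two of their consequences.
\begin{itemize}
\item[(R)] For every $h\in H$ and every non-empty open $W\subset H$, there are open sets $U_0\to\dots\to U_n$, with $n\ge0$, such that $h\in U_0$ and $U_n\subset W$.
\item[(S)] For every non-empty open $G\subset H$, there are a non-empty open $W\subset H$ and $\delta>0$ such that $\PP(X^w(r)\in G)>0$ for all $w\in W$ and $0<r<\delta$.
\end{itemize}

\begin{prop}\label{prop:iff}
Suppose that every $X^x$ satisfies \eqref{eq:jump} and that {\rm(R)} holds. Then the family is irreducible if and only if {\rm(S)} holds.
\end{prop}

\begin{proof}
An irreducible family satisfies (S) with $W=H$. Conversely, given $x$, $T$ and $G$, take $W$ and $\delta\le T$ from (S). As in Step 1, (R) and Lemma \ref{lem:key} show that the occupation measure of $X^x$ on $(T-\delta,T)$ charges $W$. Step 2, with $W$ and $G$ in place of the two balls, gives $\PP(X^x(T)\in G)>0$.
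\end{proof}

Condition (S) is not automatic, so our one use of Assumption \ref{ass2} cannot simply be omitted.

\begin{exmp}
Let $V=H=\ell^2$, with coordinates $u_0,u_1,\dots$ and first basis vector $e_0$. Let $D$ be the set of non-zero, finitely supported rational sequences. Take additive noise, with $\nu$ a symmetric probability measure on $D$ that charges every point of $D$. Then $L$ is a compound Poisson process, and Assumptions \ref{ass3} and \ref{ass4} hold with $n=1$ because $D$ is dense. Put $c(u)=\lim_k2^ku_k$ when this limit exists in $\RR$, and $c(u)=+\infty$ otherwise. Define
\[
\cA(u)=(0,2^{-1},2^{-2},\dots)-\frac{u_0}{1-c(u)}\,e_0\quad\text{if }c(u)<1,
\]
and drop the last term if $c(u)\ge1$.

Every solution has $X_k(t)=x_k+2^{-k}t+L_k(t)$ for $k\ge1$. Since $L(t)$ is finitely supported, $c(X(t))=c(x)+t$. With $\theta=\max\{1-c(x),0\}$, the remaining coordinate is therefore
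\[
X_0(t)=(\theta-t)\Big(\frac{x_0}{\theta}+\sum_{s\le t}\frac{\Delta L_0(s)}{\theta-s}\Big)\quad\text{for }t<\theta,
\]
and $dX_0=dL_0$ from time $\theta$ on. The sum has finitely many non-zero terms, so the drift is bounded along each path, and these formulas give the unique global solution. It follows a Borel semiflow between the jumps of $L$, so it is strong Markov and Assumption \ref{ass1} holds. For $x=0$, however, $\theta=1$ and $X_0(1)=0$ almost surely. The family is not irreducible.
\end{exmp}

\subsection{Nonexpansive dynamics with additive noise}

\begin{prop}\label{prop:erg}
Let $L$ be given by \eqref{eq:L} and let Assumption \ref{ass4} hold. Suppose that for all $x,y\in H$, almost surely,
\[
\Delta X^x(t)=\Delta L(t)\quad\text{and}\quad\|X^x(t)-X^y(t)\|_H\le\|x-y\|_H\qquad\text{for all }t>0.
\]
Then the family is irreducible and has at most one invariant probability measure.
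\end{prop}

\begin{proof}
The first hypothesis gives \eqref{eq:jump}, and (R) was checked in the proof of Theorem \ref{thm:add}. Let $B(y,2\epsilon)\subset G$. By right-continuity there is $\delta>0$ with $\PP(X^y(r)\in B(y,\epsilon))>0$ for all $r<\delta$. The second hypothesis then gives (S) with $W=B(y,\epsilon)$, and Proposition \ref{prop:iff} gives irreducibility.

Uniqueness now follows as in \cite[Section 5]{WYZZ}. For bounded Lipschitz $f$, the functions $x\mapsto\EE f(X^x(t))$, $t\ge0$, have a common Lipschitz constant and so are equicontinuous. An irreducible Markov family with this equicontinuity property (the $e$-property) has at most one invariant probability measure \cite[Theorem 2]{KSS}.
\end{proof}

The choice $X^x=x+L$ shows that $L(t)$ has full support for every $t>0$, which is \cite[Corollary 2.1]{WYZZ}. The limit solutions of the stochastic evolution inclusions in \cite[Theorem 5.1]{WYZZ} also meet the hypotheses of Proposition \ref{prop:erg}, by properties (B1)--(B3) recorded there.

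\end{document}
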